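\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{definition}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\GL}{\operatorname{GL}_2}
\newcommand{\PSL}{\operatorname{PSL}_2}
\newcommand{\PGL}{\operatorname{PGL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Determining quasimodular forms by their congruences]{On the determination of quasimodular forms by their Ramanujan-type congruences}
\author{Claude}
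\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chrobak and Craig recently asked whether the prime-detecting quasimodular forms can be characterized by their Ramanujan-type congruences. We show that they cannot, and that up to a constant multiple these congruences characterize the Eisenstein space. The main tool is a general theorem, valid at every level, which decides when a quasimodular form inherits the congruences of a given family of forms. We also find all simple congruences modulo primes $\ell\geq 5$ for the basic prime-detecting forms $H_k$, which disproves a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}
Define $\tau(n)$ by $\Delta=q\prod_{n\geq 1}(1-q^n)^{24}=\sum\tau(n)q^n$. Among the properties of this function discovered by Ramanujan are
\begin{align*}
\tau(5n)&\equiv 0\pmod 5,\\
\tau(7n+3)&\equiv 0\pmod 7,\\
\tau(23n+5)&\equiv 0\pmod{23}.
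\end{align*}
Call a series $f=\sum a_f(n)q^n$ \emph{integral} if $a_f(n)\in\Z$ for all $n\geq 1$. We say that $f$ satisfies the \emph{congruence} $(A,B,M)$ if
\begin{align*}
a_f(n)\equiv 0\pmod M\qquad\text{for all } n\geq 1 \text{ with } n\equiv B\pmod A.
\end{align*}
A congruence with $A=M=\ell$ prime is called \emph{simple}. Simple congruences tend to be rare, as Kiming and Olsson~\cite{KO} and Ahlgren and Boylan~\cite{AB} show for partition functions. General congruences are abundant: by work of Serre~\cite{Ser76}, an integral cusp form of integer weight has some for every $M$. Raum~\cite{Rau} relates them, for a fixed weight and a fixed prime modulus, to congruences for Hecke eigenvalues. In this article we go in the opposite direction and determine how much of a form can be recovered from the list of all of its congruences.

By a \emph{quasimodular form} we mean a finite sum of holomorphic quasimodular forms of even weights on some $\Gamma_1(N)$. By an \emph{eigenform} of weight $k\geq 2$ we mean either a normalized cuspidal newform, or an Eisenstein series with $n$th coefficient $\sum_{d\mid n}\varepsilon(d)d^{k-1}$, where $\varepsilon$ is primitive and $\varepsilon(-1)=(-1)^k$. Two eigenforms are \emph{equivalent} if one is a twist of the other by a Dirichlet character.

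Suppose that finitely many integral quasimodular forms are given. As we recall in Section~\ref{prelim}, if $N$ is a suitable multiple of their levels and $\gcd(r,N)=1$, then each of them has an expansion
\begin{align}\label{expansion}
a_f(n)=\sum_{F\in\FF}P_{f,F}(n)\,a_F(n)\qquad(n\geq 1,\ n\equiv r\!\!\pmod N)
\end{align}
with $P_{f,F}\in\overline{\Q}[x]$. Here $\FF$ is a finite set of pairwise inequivalent eigenforms of levels dividing $N$, none of which vanishes identically on the class $r\pmod N$. For forms of level one we take $N=1$.

\begin{thm}\label{main thm}
Let $f_1,\dots,f_s$ and $g$ be integral quasimodular forms with expansions \eqref{expansion}. Let $\mathcal C$ be the set of congruences $(A,B,M)$, with $N\mid A$ and $B\equiv r\pmod N$, which all of the $f_i$ satisfy. The following are equivalent.
\begin{enumerate}
\item There is an integer $c\geq 1$ such that $cg$ satisfies every congruence in $\mathcal C$.
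\item For all but finitely many primes $\ell$, the form $g$ satisfies every congruence in $\mathcal C$ in which $M$ is a power of $\ell$.
\item For every $F\in\FF$, the polynomial $P_{g,F}$ lies in the ideal of $\overline{\Q}[x]$ generated by $P_{f_1,F},\dots,P_{f_s,F}$.
\end{enumerate}
\end{thm}
In particular, the congruences of $f$ determine each polynomial $P_{f,F}$ up to a non-zero scalar.

\begin{rem}
At level one the theorem concerns all progressions. At higher level it concerns those which are prime to $N$. We make no claim about forms of weight one or of half-integral weight.
\end{rem}

\begin{ex}
An integral quasimodular form of level one which satisfies every congruence of $\Delta$ has $n$th coefficient $P(n)\tau(n)$ for some polynomial $P$. The constant $c$ cannot be omitted. Condition (3) holds for $f_1=\sum(\tau(n)-\sigma_{11}(n))q^n$ and $g=\Delta$, but only $f_1$ vanishes modulo $691$.
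\end{ex}

We apply the theorem to prime-detecting forms. For even $k\geq 2$ put $G_k=-\frac{B_k}{2k}+\sum\sigma_{k-1}(n)q^n$, and let $\Theta=q\frac{d}{dq}$. The \emph{Eisenstein space} $\EE$ is the span of the constants and the series $\Theta^iG_k$. Following Craig, van Ittersum and Ono~\cite{CIO} and Chrobak and Craig~\cite{CC}, let $\Omega$ be the $\Z$-module generated by the integral level one quasimodular forms $f$ such that, for $n\geq 2$, we have $a_f(n)\geq 0$ with equality exactly when $n$ is prime. It is known that $\Omega\subset\EE$ \cite{KKL,IMOS}. The basic elements of $\Omega$ are the forms $H_k=\sum b_k(n)q^n$ for even $k\geq 6$, where
\begin{align*}
6\,b_6(n)&=(n^2-n+1)\sigma_1(n)-\sigma_3(n),\\
24\,b_k(n)&=-n^2\sigma_{k-7}(n)+(n^2+1)\sigma_{k-5}(n)-\sigma_{k-3}(n)\qquad(k\geq 8).
\end{align*}
A congruence is \emph{universal} if all of $\Omega$ satisfies it. Chrobak and Craig show that universal congruences exist for every $M$. In \cite[Section 6]{CC} they ask whether some list of congruences singles out $\Omega$ among the forms in $\Z[[q]]$ of weight at most a given $k\geq 6$. The answer is negative for every $k$.

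\begin{cor}\label{omega}
The form $4E_4=960\,G_4$, which is not in $\Omega$, satisfies every congruence of $H_6$. Moreover, an integral level one quasimodular form has a non-zero multiple satisfying all universal congruences if and only if it lies in $\EE$.
\end{cor}

Let $d_\ell$ be the order of $2$ modulo $\ell$. Among the universal congruences constructed in \cite{CC} are
\begin{align}\label{two power}
a_f\bigl(2^{\ell d_\ell}n+2^{\ell d_\ell-1}\bigr)\equiv 0\pmod\ell\qquad(n\geq 0)
\end{align}
for primes $\ell\geq 5$. Chrobak and Craig suggest that their explicit congruences can hold only for elements of $\EE$, and they ask for a proof. We show that the family \eqref{two power} already suffices.

\begin{thm}\label{explicit}
An integral level one quasimodular form $f$ satisfies \eqref{two power} for all but finitely many primes $\ell$ if and only if $f\in\EE$.
\end{thm}

They also conjecture that no individual $H_k$ has a simple congruence at a prime other than $2,3,5,7$. This turns out to be false, and the exceptions form a single family.

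\begin{thm}\label{simple}
Let $k\geq 6$ be even, let $\ell\geq 5$ be prime, and let $0\leq\beta<\ell$. Then $H_k$ satisfies the congruence $(\ell,\beta,\ell)$ if and only if one of the following holds:
\begin{enumerate}
\item $\ell=5$ and $\beta\in\{1,2,3\}$,
\item $\ell=7$ and $\beta\in\{3,5\}$,
\item $\frac{\ell-1}{2}$ divides $k-5$ and $\leg{\beta}{\ell}=-1$.
\end{enumerate}
\end{thm}

\begin{ex}
We have $b_{10}(n)\equiv 0\pmod{11}$ whenever $\leg{n}{11}=-1$. For instance, $b_{10}(6)=275$.
\end{ex}

Theorem~\ref{main thm} is an analogue of the solution by Corrales-Rodrig\'a\~nez and Schoof~\cite{CS} of the support problem of Erd\H{o}s, and their theorem enters the proof of Theorem~\ref{explicit}. Our first step is to split a congruence for a sum into congruences for its summands. For simple congruences, a splitting by weight modulo $\ell-1$ appears in \cite{KO}. We split by eigenforms instead, with a loss that is independent of both the progression and the modulus. The independence of the Galois representations of different eigenforms was applied to prime-detecting forms in \cite{IMOS}.

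Section~\ref{prelim} collects the facts that we need about eigenforms and their Galois representations. The splitting is carried out in Section~\ref{structure}, and Theorem~\ref{main thm} is proved in Section~\ref{main proof}. Section~\ref{applications} treats prime-detecting forms.

\section{Preliminaries}\label{prelim}

Every quasimodular form is a linear combination of iterated derivatives of modular forms and of $G_2$ (see \cite[Proposition 20]{Zag}). By the theory of newforms and Eisenstein series, its coefficients at the integers $n$ prime to the level are therefore a linear combination of functions $n^i\chi(n)a_F(n)$, with $F$ an eigenform and $\chi$ a Dirichlet character. Choose one $F$ from each equivalence class that occurs, and let $N$ be a common multiple of all levels and conductors involved. On a fixed class $r\pmod N$ the characters are constant, and this gives \eqref{expansion}. Since $a_f(n)$ and $a_F(n)$ are algebraic, the polynomials may be taken in $\overline{\Q}[x]$. At level one, $\FF$ consists of series $G_k$ and cuspidal eigenforms of level one. No two of these are equivalent.

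Let $K$ be a number field containing the coefficients of every $F\in\FF$ and of the polynomials under consideration, and let $\OO$ be its ring of integers. Write $\Gamma_E$ for the absolute Galois group of a field $E$, and $\Gamma=\Gamma_\Q$. Let $\chi:\Gamma\to\widehat{\Z}^\times$ be the cyclotomic character, with $\ell$-component $\chi_\ell$. Suppose $F\in\FF$ has weight $k_F$ and character $\varepsilon_F$. For each prime $\lambda\mid\ell$ of $K$ there is a continuous odd representation
\begin{align*}
\rho_F:\Gamma\to\GL(\OO_\lambda),
\end{align*}
unramified outside $N\ell$, such that a Frobenius element at $p\nmid N\ell$ has trace $a_F(p)$ and determinant $\varepsilon_F(p)p^{k_F-1}$. This is due to Deligne~\cite{Del71} for cusp forms. For Eisenstein series we take $1\oplus\varepsilon_F\chi_\ell^{k_F-1}$. The Hecke relations give $a_F(p^j)=\tr\Sym^j\rho_F(\mathrm{Frob}_p)$. If the ratio of the eigenvalues of $\rho_F(\sigma)$ is $z$, then
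\begin{align}\label{sym zero}
\tr\Sym^j\rho_F(\sigma)=0\quad\Longleftrightarrow\quad z^{j+1}=1\text{ and }z\neq 1.
\end{align}

\begin{definition}
For a prime $p\nmid N$, put $\kappa_F(p):=a_F(p)^2/\bigl(\varepsilon_F(p)p^{k_F-1}\bigr)$.
\end{definition}

\begin{lem}\label{separation}
If $F,G\in\FF$ are distinct, then $\kappa_F(p)\neq\kappa_G(p)$ for infinitely many primes $p$.
\end{lem}
\begin{proof}
For an Eisenstein series, $\kappa_F(p)=z+2+z^{-1}$ with $z=\varepsilon_F(p)p^{k_F-1}$. This determines $z$, and it tends to infinity with $p$. For a cusp form, $|\kappa_F(p)|\leq 4$ by \cite{Del74}. So we may assume that both forms are cuspidal. If $\kappa_F(p)=\kappa_G(p)$ for almost all $p$, then the adjoint lifts of $F$ and $G$ agree at almost all places. By a theorem of Ramakrishnan~\cite[Theorem 4.1.2]{Ram}, their unitary automorphic representations then differ by a twist. The twisting character has finite order because the central characters do. Thus $F$ and $G$ are equivalent.
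\end{proof}

Call $F$ \emph{large} if it is a cusp form without complex multiplication, and \emph{small} otherwise. If $F$ is large, then the reduction $\bar\rho_F$ has image containing a conjugate of $\SL(\F_\ell)$ for all sufficiently large $\ell$ \cite[Section 2]{Rib85}.

If $F$ is small, let $E=E_F$ be $\Q$ in the Eisenstein case and the field of complex multiplication otherwise. The restriction of $\rho_F$ to $\Gamma_E$ is a sum of two characters, whose ratio we denote by $\psi_F$. If $E=\Q$, put $\xi_E=\chi_\ell$. If $E\neq\Q$, then $\rho_F$ is induced from a Hecke character of $E$ of infinity type $(k_F-1,0)$ \cite{Rib77}. In that case $\tr\rho_F$ vanishes outside $\Gamma_E$, and complex conjugation takes $\psi_F$ to $\psi_F^{-1}$. We then fix a Hecke character $\varphi$ of $E$ of infinity type $(1,0)$, and let $\xi_E$ be the $\lambda$-adic character attached to the quotient of $\varphi$ by its conjugate under $\operatorname{Gal}(E/\Q)$. In both cases, for a suitable ordering of the two characters,
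\begin{align}\label{psi}
\psi_F=\eta_F\,\xi_E^{\,k_F-1},
\end{align}
where $\eta_F$ is a character of finite order which does not depend on $\ell$. If $\ell$ is large and splits in $E$, then $\eta_F$ is trivial on any inertia group at $\ell$, and $\xi_E$ maps that group onto $\Z_\ell^\times$.

\begin{lem}\label{independence}
After enlarging $K$, the following holds for every sufficiently large prime $\ell$ which splits completely in $K$. If $F,G\in\FF$ are distinct, then there are $\sigma\in\Gamma$ and $j\geq 1$ with
\begin{align*}
\tr\Sym^j\rho_G(\sigma)=0\qquad\text{and}\qquad\tr\Sym^j\rho_F(\sigma)\neq 0.
\end{align*}
\end{lem}
\begin{proof}
Let $D=4\prod_H(k_H-1)\operatorname{ord}(\eta_H)$, where $H$ runs over the small forms in $\FF$. Enlarge $K$ to contain the fields $E_H$, the values of the Hecke characters above, and the $D$th roots of unity. Then $\OO_\lambda=\Z_\ell$ and $\ell\equiv 1\pmod D$. Let $\Gamma''$ be the second closed derived subgroup of $\Gamma$, and let $\iota$ be a complex conjugation. If $H$ is small then $\rho_H(\Gamma'')=1$, and if $H$ is large then $\bar\rho_H(\Gamma'')=\SL(\F_\ell)$. There are four cases.

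\begin{enumerate}
\item Suppose $G$ is large. We claim that there is $\sigma_0\in\Gamma''$ with $\bar\rho_F(\sigma_0)=1$ and $\bar\rho_G(\sigma_0)$ of order $4$. This is clear if $F$ is small. If $F$ is large, it suffices to show that $\Gamma''$ maps onto $\SL(\F_\ell)^2$. Otherwise, by Goursat's lemma, the two projective representations of $\Gamma''$ differ by an automorphism of $\PSL(\F_\ell)$. Every such automorphism comes from $\PGL(\F_\ell)$, so after conjugation they agree on $\Gamma''$. They then agree on $\Gamma$, because $\Gamma''$ is normal and $\PSL(\F_\ell)$ has trivial centralizer in $\PGL(\F_\ell)$. Hence $\kappa_F(p)\equiv\kappa_G(p)\pmod\lambda$ for all $p\nmid N\ell$. For large $\ell$ this contradicts Lemma~\ref{separation}, which proves the claim.

Let $\sigma$ be a limit point of the sequence $\sigma_0^{\ell^{2i}}$. Then $\rho_F(\sigma)=1$, while $\rho_G(\sigma)$ has order $4$ in $\SL(\Z_\ell)$ and so has trace $0$. Take $j=1$.

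\item Suppose $G$ is small and $F$ is large. Then $\tr\rho_G$ vanishes on the coset $\iota\Gamma''$ and $\tr\bar\rho_F$ does not. Take $j=1$.

\item Suppose both forms are small and $E_F=E_G=E$. Put $a=k_F-1$ and $b=k_G-1$, and let $I\subset\Gamma_E$ be an inertia group at $\ell$. We use \eqref{sym zero} and \eqref{psi}.

If $a\nmid b$, choose $\sigma\in I$ with $\xi_E(\sigma)$ of order $a$. Then $\psi_F(\sigma)=1$ and $\psi_G(\sigma)$ is a root of unity other than $1$. Let $j+1$ be its order.

If $a\mid b$ and $a<b$, choose $\sigma\in I$ with $\xi_E(\sigma)$ of order $2b$. Then $\psi_G(\sigma)=-1\neq\psi_F(\sigma)$, and we take $j=1$.

If $a=b$, then $\eta_F\neq\eta_G$ by Lemma~\ref{separation}. Choose $\sigma\in\Gamma_E$ at which they differ. Since $\ell\equiv 1\pmod D$, we can multiply $\sigma$ by an element of $I$ to arrange that $\xi_E(\sigma)^a=\eta_F(\sigma)^{-1}$. Once more $\psi_F(\sigma)=1$ and $\psi_G(\sigma)$ is a root of unity other than $1$.

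\item Suppose both forms are small and $E_F\neq E_G$. Take $j=1$, and note that an inertia group $I$ at $\ell$ fixes both fields. If $E_G\neq\Q$, choose $\sigma\in\Gamma_{E_F}\setminus\Gamma_{E_G}$, and multiply it by an element of $I$ so that $\psi_F(\sigma)\neq-1$. If $E_G=\Q$, choose $\sigma_0\in I$ with $\chi_\ell(\sigma_0)$ of order $4(k_G-1)$, and put $\sigma=\sigma_0\iota\sigma_0\iota^{-1}$. Then $\psi_F(\sigma)=1$ and $\psi_G(\sigma)=\psi_G(\sigma_0)^2=-1$.\qedhere
\end{enumerate}
\end{proof}

Let $\delta_F$ be the quadratic character of $E_F$ if $F$ is a cusp form with complex multiplication, and the trivial character otherwise. Its conductor divides $N$.

\begin{lem}\label{nonvanishing}
Let $F\in\FF$. Then $\delta_F(r)=1$. If $N\mid L$, then every unit class $u\pmod L$ with $\delta_F(u)=1$ contains a prime $p$ with $a_F(p)\neq 0$.
\end{lem}
\begin{proof}
This is clear for Eisenstein series. If $F$ is large, the primes with $a_F(p)=0$ have density zero \cite[Th\'eor\`eme 15]{Ser81}. Suppose that $F$ has complex multiplication. Then $a_F(n)=0$ whenever $\delta_F(n)=-1$, so $\delta_F(r)=1$. If $p\nmid N$ splits as $\mathfrak p\bar{\mathfrak p}$, then $a_F(p)$ is a sum of two algebraic integers which generate the different ideals $\mathfrak p^{k_F-1}$ and $\bar{\mathfrak p}^{k_F-1}$. Hence $a_F(p)\neq 0$.
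\end{proof}

\section{The Structure of Congruences}\label{structure}

A progression modulo $A$ is preserved by multiplication by integers $m\equiv 1\pmod A$. We take $m$ to be a product of pairs of primes with mutually inverse Frobenius elements. Each pair multiplies the $F$-component of \eqref{expansion} by a number congruent to $\kappa_F(p)$, and $\kappa_F(p)$ does not depend on $A$ or $M$.

\begin{lem}\label{local splitting}
Let $f$ be integral with expansion \eqref{expansion}, where $P_{f,G}\in\OO[x]$ for all $G$. Fix $F\in\FF$, and for each $G\neq F$ choose a prime $p_G\nmid N\ell$. Suppose that $f$ satisfies $(A,B,\ell^e)$, with $N\mid A$ and $B\equiv r\pmod N$. Then for all $\lambda\mid\ell$ and all positive $n\equiv B\pmod A$,
\begin{align*}
P_{f,F}(n)\,a_F(n)\prod_{G\neq F}\bigl(\kappa_F(p_G)-\kappa_G(p_G)\bigr)\in\ell^e\OO_\lambda.
\end{align*}
\end{lem}
\begin{proof}
Fix $n$ and put $w_H=P_{f,H}(n)a_H(n)$. Let $p_1,\dots,p_t$ be primes not dividing $N\ell$, where $t\geq 0$ and repetition is allowed. Let $\sigma_i\in\Gamma$ be a Frobenius element at $p_i$. Consider the finite Galois extension of $\Q$ cut out by $\chi$ modulo $A\ell^e$ and by all of the $\rho_H$ modulo $\ell^e$. By the Chebotarev density theorem there are $2t$ distinct primes $Q_i,Q_i'\nmid nA\ell$ whose Frobenius classes in this extension are those of $\sigma_i$ and $\sigma_i^{-1}$, respectively. Put $m=\prod Q_iQ_i'$. Then $m\equiv 1\pmod{A\ell^e}$, and for every $H\in\FF$,
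\begin{align*}
a_H(m)\equiv\prod_i\tr\rho_H(\sigma_i)\,\tr\rho_H(\sigma_i^{-1})=\prod_i\kappa_H(p_i)\pmod{\ell^e\OO_\lambda}.
\end{align*}
We have $nm\equiv B\pmod A$, as well as $P_{f,H}(nm)\equiv P_{f,H}(n)\pmod{\ell^e}$ and $a_H(nm)=a_H(n)a_H(m)$. Therefore
\begin{align*}
0\equiv a_f(nm)\equiv\sum_{H\in\FF}w_H\prod_i\kappa_H(p_i)\pmod{\ell^e\OO_\lambda}.
\end{align*}
The numbers $\kappa_G(p_G)$ lie in $\OO_\lambda$. Hence an $\OO_\lambda$-linear combination of these relations gives
\begin{align*}
\sum_{H\in\FF}w_H\prod_{G\neq F}\bigl(\kappa_H(p_G)-\kappa_G(p_G)\bigr)\equiv 0\pmod{\ell^e\OO_\lambda}.
\end{align*}
Every term with $H\neq F$ is zero.
\end{proof}

\begin{lem}\label{splitting}
Let $f$ be integral with expansion \eqref{expansion}. There is an integer $c_f\geq 1$ with the following property. If $f$ satisfies $(A,B,M)$, with $N\mid A$ and $B\equiv r\pmod N$, then
\begin{align*}
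c_f\,P_{f,F}(n)\,a_F(n)\in M\OO
\end{align*}
for all $F\in\FF$ and all positive $n\equiv B\pmod A$.
\end{lem}
\begin{proof}
After multiplying $f$ by a positive integer, we may assume that each $P_{f,F}$ lies in $\OO[x]$. Fix $F$. By Lemma~\ref{separation} there are two disjoint systems of primes $(p_G)_{G\neq F}$, not dividing $N$, for which the product in Lemma~\ref{local splitting} is non-zero. Choose $c_f$ to be an $\OO$-multiple of both products, for every $F$. Any prime $\ell$ is absent from one of the two systems, so Lemma~\ref{local splitting} applies to each prime power dividing $M$.
\end{proof}

\begin{ex}\label{H6}
Let $f=6H_6$, $F=G_4$ and $G=G_2$. Then $P_{f,F}=-1$ and
\begin{align*}
\kappa_F(2)-\kappa_G(2)=\frac{81}{8}-\frac92=\frac{45}{8},\qquad\kappa_F(3)-\kappa_G(3)=\frac{784}{27}-\frac{16}{3}=\frac{2^7\cdot 5}{27}.
\end{align*}
If $H_6$ satisfies $(A,B,M)$, then $f$ satisfies $(A,B,6M)$. Apply Lemma~\ref{local splitting} with $p_G=2$ for odd $\ell$, and with $p_G=3$ for $\ell=2$. We find that $6M$ divides $2^7\cdot 45\,\sigma_3(n)$ on the progression. That is, $960\,G_4$ satisfies $(A,B,M)$.
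\end{ex}

\section{Proof of Theorem~\ref{main thm}}\label{main proof}

Clearly (1) implies (2). Assume (3). There is an integer $c_0\geq 1$ such that, for every $F$,
\begin{align*}
c_0P_{g,F}=\sum_iR_{i,F}P_{f_i,F}\qquad\text{with } R_{i,F}\in\OO[x].
\end{align*}
Put $c=c_0\prod_ic_{f_i}$. If $(A,B,M)\in\mathcal C$, then Lemma~\ref{splitting} gives $c\,a_g(n)\in M\OO\cap\Z=M\Z$ on the progression. Thus (3) implies (1).

It remains to show that (2) fails when (3) fails. Suppose that (3) fails for $F$. Then $P_{g,F}\neq 0$, and there is $\alpha\in\overline{\Q}$ with the following property: if $P_{g,F}$ vanishes to order $h\geq 0$ at $\alpha$, then $(x-\alpha)^{h+1}$ divides every $P_{f_i,F}$. (If all of the $P_{f_i,F}$ are zero, any $\alpha$ will do.) Write
\begin{align}\label{factor}
P_{g,F}=(x-\alpha)^hR,\qquad P_{f_i,F}=(x-\alpha)^{h+1}R_i,\qquad R(\alpha)\neq 0.
\end{align}
Enlarge $K$ as in Lemma~\ref{independence}, and so that $\alpha\in K$. Let $\ell\nmid N$ be a large prime which splits completely in $K$. Fix $\lambda\mid\ell$, and let $v$ be the valuation of $\OO_\lambda=\Z_\ell$. As $\ell$ is large, all of our polynomials have coefficients in $\Z_\ell$, the number $R(\alpha)$ is a unit, and $\alpha$ is either zero or a unit. We construct a congruence in $\mathcal C$ modulo a power of $\ell$ which $g$ does not satisfy. Since there are infinitely many such $\ell$, this will finish the proof.

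For each $G\neq F$, choose $\sigma_G$ and $j_G$ as in Lemma~\ref{independence}, and put
\begin{align*}
u=\prod_{G\neq F}\chi(\sigma_G)^{j_G}\in\widehat{\Z}^\times.
\end{align*}
If $\delta_F(\chi(\sigma_G))=-1$, then $\tr\rho_F(\sigma_G)=0$, and so $j_G$ is even by \eqref{sym zero}. Hence $\delta_F(u)=1$. Also $\delta_F(\ell)=1$ by the choice of $K$.

We next choose an integer $n_0\geq 1$ such that
\begin{align}\label{n0}
a_F(n_0)\neq 0,\qquad un_0\equiv r\!\!\pmod N,\qquad t:=v(un_0-\alpha)\in\{1,2\}.
\end{align}
There are two cases.
\begin{enumerate}
\item If $\alpha\neq 0$, then Lemma~\ref{nonvanishing} gives a prime $n_0$ with $a_F(n_0)\neq 0$, $un_0\equiv r\pmod N$ and $un_0\equiv\alpha+\ell\pmod{\ell^2}$.
\item If $\alpha=0$, note that $a_F(\ell)^2-a_F(\ell^2)=\varepsilon_F(\ell)\ell^{k_F-1}\neq 0$. So $a_F(\ell^t)\neq 0$ for some $t\in\{1,2\}$. Lemma~\ref{nonvanishing} gives a prime $p\neq\ell$ with $a_F(p)\neq 0$ and $u\ell^tp\equiv r\pmod N$. Take $n_0=\ell^tp$.
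\end{enumerate}

Define the non-negative integers
\begin{align*}
\mu=v(a_F(n_0))+\sum_{G\neq F}v\bigl(\tr\Sym^{j_G}\rho_F(\sigma_G)\bigr),\qquad\nu=\mu+th,\qquad e=\nu+3.
\end{align*}
Choose distinct primes $Q_G\nmid n_0N\ell$ such that the Frobenius class of $Q_G$ is that of $\sigma_G$ in the extension cut out by $\chi$ modulo $N\ell^e$ and by $\rho_F$ and $\rho_G$ modulo $\ell^e$. Put
\begin{align*}
B=n_0\prod_{G\neq F}Q_G^{j_G},\qquad A=B^2N\ell^e.
\end{align*}
Then $B\equiv un_0\pmod{N\ell^e}$. By \eqref{n0} and multiplicativity, we have $B\equiv r\pmod N$ and
\begin{align}\label{valuations}
v(B-\alpha)=t,\qquad v(a_F(B))=\mu,\qquad v(a_G(B))\geq e\quad(G\neq F).
\end{align}

Let $n\equiv B\pmod A$ be positive. Then $n=Bm$ with $\gcd(m,B)=1$, and $v(n-\alpha)=t$. By \eqref{valuations}, each term with $G\neq F$ in the expansion of $a_{f_i}(n)$ has valuation at least $e$. By \eqref{factor}, the remaining term has valuation at least $t(h+1)+\mu\geq\nu+1$. Therefore $(A,B,\ell^{\nu+1})\in\mathcal C$.

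On the other hand, $R(B)\equiv R(\alpha)\pmod\ell$ is a unit, so $P_{g,F}(B)a_F(B)$ has valuation exactly $\nu$. The other terms in the expansion of $a_g(B)$ have valuation at least $e$. Hence $v(a_g(B))=\nu$, and $g$ does not satisfy $(A,B,\ell^{\nu+1})$.\qed

\section{Proofs of the Results on Prime-Detecting Forms}\label{applications}

Throughout this section $N=1$. We need two further results.

\begin{lem}[Corrales-Rodrig\'a\~nez and Schoof {\cite[Theorem 1]{CS}}]\label{support}
Let $x$ and $y$ be non-zero elements of a number field. Suppose that, for all but finitely many primes $\lambda$ and all $n\geq 1$, the congruence $x^n\equiv 1\pmod\lambda$ implies $y^n\equiv 1\pmod\lambda$. Then $y$ is a power of $x$.
\end{lem}

\begin{lem}[Hatada~\cite{Hat}]\label{hatada}
If $F$ is a cuspidal eigenform of level one, then $a_F(2)$ lies in every prime above $3$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{explicit}]
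For every $j$ and every odd prime $\ell$,
\begin{align*}
\sigma_j\bigl(2^{\ell d_\ell-1}\bigr)=\sum_{i=0}^{\ell d_\ell-1}2^{ij}\equiv\ell\sum_{i=0}^{d_\ell-1}2^{ij}\equiv 0\pmod\ell.
\end{align*}
So an integral $f\in\EE$ satisfies \eqref{two power} whenever $\ell$ is odd and prime to the denominators in its expansion.

Conversely, suppose that $f$ satisfies \eqref{two power} for all large $\ell$, and that $P_{f,F}\neq 0$ for a cuspidal eigenform $F$ of weight $k$. Enlarge $K$ to contain the roots $\alpha,\alpha'$ of $x^2-a_F(2)x+2^{k-1}$. They are distinct, since $a_F(2)^2=2^{k+1}$ would contradict Lemma~\ref{hatada}.

For each prime $p$, one of $a_F(p)$ and $a_F(p^2)$ is non-zero. We may therefore fix an odd $m$ with $P_{f,F}(m/2)\,a_F(m)\neq 0$. Apply Lemma~\ref{splitting} to \eqref{two power} at $n=2^{\ell d_\ell-1}m$, and note that $n\equiv m/2\pmod\ell$. For all large $\ell$ and all $\lambda\mid\ell$ we obtain
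\begin{align*}
\frac{\alpha^{\ell d_\ell}-{\alpha'}^{\ell d_\ell}}{\alpha-\alpha'}=a_F\bigl(2^{\ell d_\ell-1}\bigr)\equiv 0\pmod\lambda.
\end{align*}
The residue field has characteristic $\ell$, so $(\alpha/\alpha')^{d_\ell}\equiv 1\pmod\lambda$. By Lemma~\ref{support}, $\alpha/\alpha'$ is a power of $2$. But $|\alpha|=|\alpha'|$ by \cite{Del74}. Hence $\alpha=\alpha'$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{omega}]
The first statement is Example~\ref{H6}. The form $4E_4$ is not in $\Omega$ because its coefficients at primes are non-zero.

If a non-zero multiple of $g$ satisfies all universal congruences, then $g\in\EE$ by Theorem~\ref{explicit}. Conversely, let $g\in\EE$, and choose an even $w\geq 6$ such that the expansion of $g$ involves only $G_2,\dots,G_w$. Take the $f_i$ to be $H_6,H_8,\dots,H_{w+2}$. For $4\leq k\leq w$, the polynomial attached to $G_k$ in $H_{k+2}$ is a non-zero constant. The polynomials attached to $G_2$ in $H_6$ and $H_8$ are non-zero multiples of $x^2-x+1$ and $x^2$, which are coprime. So condition (3) of Theorem~\ref{main thm} holds. Since every universal congruence lies in $\mathcal C$, the corollary follows.
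\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Put $j=k-5$, which is odd. For $n\geq 1$, expanding the product shows that
\begin{align}\label{divisor sum}
\sum_{de=n}(d^2-1)(e^2-1)(d^j+e^j)
\end{align}
equals $12\,b_6(n)$ if $k=6$ and $48\,b_k(n)$ if $k\geq 8$. At $n=2\ell$ this sum is congruent to $-6\cdot 2^j$ modulo $\ell$. So there is no congruence with $\beta=0$.

Let $\beta\neq 0$. We claim that the congruence holds if and only if
\begin{align}\label{termwise}
(d^2-1)(e^2-1)(d^j+e^j)=0\qquad\text{for all } d,e\in\F_\ell \text{ with } de=\beta.
\end{align}
Sufficiency follows from \eqref{divisor sum}. For necessity, take $n$ to be the product of two distinct primes congruent to $d$ and $e$. Then \eqref{divisor sum} reduces to twice the expression in \eqref{termwise}.

Put $h=\frac{\ell-1}{2}$. As $d$ varies, $x=d/e$ runs over the set $X$ of the $h$ elements of $\F_\ell^\times$ with $\leg{x}{\ell}=\leg{\beta}{\ell}$. Since $d^2=\beta x$ and $e^2=\beta/x$, condition \eqref{termwise} says that
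\begin{align}\label{criterion}
x^j=-1\qquad\text{for all } x\in X\setminus\{\beta,\beta^{-1}\}.
\end{align}
If $h\mid j$, then $h$ and $j/h$ are odd and $h\geq 3$. Thus $x^j=\leg{\beta}{\ell}$ on $X$, and \eqref{criterion} holds exactly when $\leg{\beta}{\ell}=-1$.

If $h\nmid j$, then $x^j=-1$ has at most $\gcd(j,h)\leq h/2$ solutions in $X$. In this case \eqref{criterion} forces $h-2\leq h/2$, so $\ell$ is $5$ or $7$. For $\ell=5$, the set $X\setminus\{\beta,\beta^{-1}\}$ is $\{-1\}$ when $\beta=1$, is empty when $\beta\in\{2,3\}$, and is $\{1\}$ when $\beta=4$. This gives (1). For $\ell=7$ and $3\nmid j$, the only solution of $x^j=-1$ is $x=-1$. The non-empty set $X\setminus\{\beta,\beta^{-1}\}$ equals $\{-1\}$ exactly when $\beta\in\{3,5\}$. This gives (2).
\end{proof}

\end{document}
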